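\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\ve}{\varepsilon}
\newcommand{\CS}{\operatorname{CS}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title[Fishburn numbers of positive bipartite knots]{Positivity and asymptotics for the Fishburn numbers of positive bipartite knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove positivity and an asymptotic formula for the Taylor coefficients at $q=1$ of the Kashaev invariant of every prime knot with a positive matched diagram. The class contains the positive two-bridge knots, the $(-2,3,7)$ pretzel knot and hyperbolic knots of arbitrarily large volume. The constant $\pi^2/6$ in Zagier's asymptotics for the Fishburn numbers is replaced by the Chern--Simons invariant of a real parabolic representation of the knot group. No strange identity is used.
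\end{abstract}

\maketitle

\section{Introduction}

Kontsevich's series
\[
F(q)=\sum_{n\ge0}(q;q)_n,\qquad (a;q)_n=(1-a)(1-aq)\cdots(1-aq^{n-1}),
\]
belongs to the Habiro ring $\mathcal H=\varprojlim\Z[q]/((q;q)_n)$ \cite{H1}. The coefficients $\xi(n)$ of $F(1-y)$ are the Fishburn numbers. They are positive, and Zagier \cite{Z} showed that
\begin{equation}\label{zag}
\xi(n)\sim C\,n!\,\sqrt n\,(\pi^2/6)^{-n}
\end{equation}
with an explicit $C$. His proof passes through a ``strange identity'' between $F$ and a partial theta series. Goswami, Jha, Kim and Osburn \cite{GJKO} carried this argument over to Habiro elements having such an identity. They applied it to two families of torus knots and conjectured positivity under three substitutions. Chicharro Gordo \cite{CGo} has since proved a strange identity and positivity for all positive torus knots. For the Borel transforms of these series, see \cite{CG,CFGOW}.

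Every knot $K$ has a series of this kind. Let $J_N(K;q)$ be the reduced colored Jones polynomial, normalized so that $J_2=q+q^3-q^4$ for the positive trefoil. Habiro \cite{H2} proved that $J_N=\sum_n C_n(q)(q^{1+N};q)_n(q^{1-N};q)_n$ with $C_n\in\Z[q^{\pm1}]$. The element
\[
H_K(q)=\sum_{n\ge0}C_n(q)(q;q)_n^2\in\mathcal H
\]
interpolates the Kashaev invariants of $K$ \cite{HL}, and the positive trefoil has $H_K(q^{-1})=qF(q)$. We define the \emph{Fishburn numbers of $K$} by
\[
H_K\Bigl(\frac1{1-y}\Bigr)=\sum_{n\ge0}\xi_K(n)y^n .
\]

For hyperbolic knots no partial theta series is available, and much less is known. Garoufalidis and L\^e \cite{GL} proved that $|\xi_K(n)|\le C^n n!$. Garoufalidis \cite{G} conjectured that the singularities of the Borel transform, which govern the true growth, are complex Chern--Simons invariants of parabolic representations. This has been explored for the simplest hyperbolic knots, largely numerically, in \cite{GZ,GGMW}. \'Ecalle and Sharma \cite{ES} analyzed the knot $4_1$, and Fantini and Wheeler \cite{FW} proved summability for related series of $4_1$ and $5_2$. Our aim is to determine both the signs and the asymptotics of $\xi_K(n)$ for a large class of knots. We know of no earlier result of this kind for an infinite family of hyperbolic knots.

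A knot diagram is \emph{matched} if its crossings come in pairs, each pair being a clasp (a full twist) of two oppositely oriented strands \cite{DS}. Call $K$ \emph{positive bipartite} if it has a matched diagram in which all crossings are positive. Examples are the positive two-bridge knots and all knots obtained by plumbing positive Hopf bands along a tree, such as the $(-2,3,7)$ pretzel knot.

Call $\rho\colon\pi_1(S^3\setminus K)\to\SL_2(\R)$ \emph{parabolic} if it is irreducible and meridians have trace $2$. Call it \emph{rigid} if every first-order deformation preserving this trace comes from conjugation. Its Chern--Simons invariant $\CS(\rho)\in\R/\pi^2\Z$ is normalized as in \cite{Ne,Zi}. Our main results are as follows.

\begin{theorem}\label{pos}
Let $K$ be a nontrivial positive bipartite knot. In each of the series
\[
H_K(1+y),\qquad H_K\Bigl(\frac1{1-y}\Bigr),\qquad H_K\Bigl(\frac{1+y}{1-y}\Bigr),
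\]
which begin $1+O(y^2)$, the coefficient of $y^n$ is positive for every $n\ge2$. Removing a clasp from a positive matched diagram does not increase any coefficient.
\end{theorem}

\begin{theorem}\label{asy}
Let $K$ be a prime positive bipartite knot. There are $A,C>0$, a rational number $\alpha\ge\frac12$ and an integer $\beta\ge0$ such that, as $n\to\infty$,
\begin{equation}\label{main}
\xi_K(n)\sim C\,n!\,n^{\alpha}(\log n)^{\beta}A^{-n}.
\end{equation}
There is a parabolic representation $\rho\colon\pi_1(S^3\setminus K)\to\SL_2(\R)$ with
\[
A\equiv\pm\CS(\rho)\pmod{\pi^2/6}.
\]
If all real parabolic representations of $K$ are rigid, then $\alpha=\frac12$ and $\beta=0$.
\end{theorem}

The number $A$ itself is the minimax value \eqref{defA}, and equals the dilogarithm sum \eqref{rog}. The rigidity hypothesis holds for all two-bridge knots. Since $H_K$ is multiplicative under connected sum, little is lost by taking $K$ prime.

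Both proofs start from the observation that, at the color $N=0$, evaluating a skein element amounts to extracting one coefficient in the Temperley--Lieb basis. This turns $H_K$ into a sum of positive terms. For the trefoil the sum is $\sum_kq^k(q;q)_k^2$, an identity of Andrews and Jel\'inek \cite{AJ} which Hwang and Jin \cite{HJ} used to rederive \eqref{zag} by the saddle point method.

Sections 2 and 3 contain the proofs of Theorems \ref{pos} and \ref{asy}. Section 4 gives examples. Section 5 treats other expansions and clasps of mixed sign, and ends with a conjecture for the positive knots which our method does not reach.

\section{Proof of Theorem \ref{pos}}

\subsection{Chord diagrams and skeins}
Put $q=e^h$, $\{m\}=q^{m/2}-q^{-m/2}$ and $[m]=\{m\}/\{1\}$, with factorials $\{m\}!$ and $[m]!$. Let $\N=\{0,1,2,\dots\}$.

Undoing the clasps of a matched diagram leaves a circle, which we draw as a horizontal line. Each clasp is recorded by a chord in the upper or lower half-plane. The knot is recovered by pushing two fingers along each chord and clasping them. Let $D$ be the set of $r$ chords, with ends $1,\dots,2r$. Two chords \emph{cross} if their ends alternate. Chords on the same side never cross. Rotation about the line exchanges the two sides and preserves the knot.

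We use the Kauffman bracket \cite{KL} with loop value $-[2]$ and crossing $\sigma=q^{1/4}+q^{-1/4}e$, where $e$ is the cup-cap diagram. This crossing is positive when the two strands are oppositely oriented. Let $f_m$ be the Jones--Wenzl projector, and let
\[
\Theta_m=q^{3m/4}(\sigma_1\cdots\sigma_{m-1})^m .
\]
Up to the sign $(-1)^m$, this is the full twist of a ribbon with $m$ strands. It slides through any skein element, and $\Theta_{2j}f_{2j}=q^{j(j+1)}f_{2j}$. To compute $J_N(K)$, put $M=N-1$, replace the line by a cable carrying $f_M$, and insert $\Theta_{2M}$ at each clasp. The framing is zero, since the two curls in a ribbon twist cancel its two crossings.

A tangle in a half-plane is \emph{layered} if its arcs are semicircles lying at distinct heights above the page.

\begin{lemma}\label{layer}
A layered tangle is an $\N[q^{\pm1/4}]$-combination of crossingless matchings.
\end{lemma}

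\begin{proof}
Choose two crossing arcs which are closest in height. No arc at an intermediate height crosses either, so we may make their heights adjacent. Smooth their crossing in the two possible ways and straighten the new arcs. Any third arc crosses the new pair at most as often as the old pair. Induct on the number of crossings.
\end{proof}

\subsection{The color zero}
Let $\Pi_k=(f_M\otimes f_M)(f_{M+k}\otimes f_{M-k})(f_M\otimes f_M)$. Consider a trivalent vertex in which $i$ arcs join $f_a$ to $f_b$. By Wenzl's recursion, applying $f_{a+1}\otimes f_{b-1}$ gives $[b-i]/[b]$ times the vertex with colors $a+1$, $b-1$ and the same $i$. Hence $\Pi_k$ acts on the component of color $2j$ by $\prod_{i<k}[j-i][j+1+i]/([M-i][M+1+i])$. Habiro's twist formula \cite{H2,Ma}
\[
q^{j(j+1)}=\sum_{k=0}^j\frac{q^{k(k+3)/4}}{\{k\}!}\prod_{i=0}^{k-1}\{j-i\}\{j+1+i\}
\]
therefore gives
\begin{equation}\label{twist}
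\Theta_{2M}(f_M\otimes f_M)=\sum_{k=0}^M\omega_k(N)\Pi_k,\qquad
\omega_k(N)=\frac{q^{k(k+3)/4}}{\{k\}!}\prod_{i=-k}^{k-1}\{N+i\}.
\end{equation}
Planar expansions of clasps at a fixed color are also used in \cite{ALM}.

Fix $k\in\N^D$ and write $|k|=\sum k_c$. Replace the clasp of each chord $c$ by $\Pi_{k_c}$ and pull the fingers back. This leaves $2k_c$ parallel arcs along $c$, whose endpoints we call \emph{legs}. Read the cable from left to right. At one end of $c$, a \emph{peak}, $k_c$ legs enter the cable and then $k_c$ leave it. At the other end, a \emph{valley}, $k_c$ legs leave and then $k_c$ enter. Half of the arcs join two entering legs, and the other half join two leaving legs. Between consecutive legs the cable carries the projector of its current width. Let $\Omega_k$ be the crossingless matching which joins the legs at each end among themselves by nested arcs.

\begin{lemma}\label{zero}
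Let $E$ be a combination, independent of $N$, of crossingless matchings of the legs in the upper half-plane. Write $\br E_Nf_M$ for the cable with $E$ attached. For $N>\max k_c$, each coefficient in $h$ of $\br E_N\prod_c\omega_{k_c}(N)$ is a rational function of $N$ which is regular at $0$. Setting $N=0$ gives
\[
(\text{coefficient of $\Omega_k$ in $E$})\cdot\prod_c q^{k_c(k_c+3)/4}\{k_c\}! .
\]
\end{lemma}

\begin{proof}
Let $E$ be a single matching, and remove innermost arcs one at a time. An arc joining two entering or two leaving legs gives $0$. An arc whose left leg leaves and whose right leg enters gives $1$. An arc whose left leg raises the width from $M+i$ to $M+i+1$, and whose right leg leaves, gives $-[N+i+1]/[N+i]$. In particular, if $\br E_N\ne0$, each arc joins an entering and a leaving leg between the same two widths.

At $N=0$ these factors have a pole only for $i=0$ and a zero only for $i=-1$. The order of vanishing of $\prod_c\omega_{k_c}(N)$ is the number of nonempty peaks, which is the number of steps $M\to M+1$. So the product is regular. It vanishes unless every step $M\to M+1$ is a left leg and every step $M-1\to M$ is a right leg.

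The steps $M\to M+1$ and $M+1\to M$ alternate along the line. The first condition therefore forces the first and last legs of each peak to be joined, and the second does the same for each valley. Hence $E=\Omega_k$. In that case $c$ contributes $(-1)^{k_c}\omega_{k_c}(N)\{N+k_c\}/\{N\}$, which has the stated value at $N=0$.
\end{proof}

Let $W_k$ be the coefficient of $\Omega_k$ in the layered tangle obtained by drawing all arcs in the upper half-plane, with those of the lower chords on top.

\begin{proposition}\label{form}
We have $W_k\in\N[q^{\pm1/4}]$, $W_k(q)=W_k(q^{-1})$ and
\begin{equation}\label{sum}
H_K(e^h)=\sum_{k\in\N^D}T_k,\qquad T_k=W_k\prod_cq^{k_c(k_c+3)/4}\{k_c\}! .
\end{equation}
\end{proposition}

\begin{proof}
By Habiro's expansion, the coefficient of $h^n$ in $J_N(K)$ is a polynomial in $N$, and its value at $0$ is the coefficient of $h^n$ in $H_K$. Expand all clasps by \eqref{twist}. Only terms with $|k|\le n$ contribute to $h^n$.

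Lead each lower leg over the cable and attach it to the upper edge instead. If the width changes there between $m$ and $m+1$, this costs $q^{\pm m/4}$, with opposite signs for entering and leaving legs. These factors cancel at each end. Now rotate the lower arcs about the upper edge of the cable, above the page, into the upper half-plane. An arc with entering legs and an arc with leaving legs are mirror images, so their changes of framing cancel too. Lemma \ref{zero} now gives \eqref{sum}.

Doing the same below the page gives the mirror image of the layered tangle, so $W_k(q)=W_k(q^{-1})$. Lemma \ref{layer} gives the nonnegativity.
\end{proof}

\subsection{Positivity of the full twist}
Proposition \ref{form} already shows that $H_K(e^h)$ has nonnegative coefficients. For the variable $y=q-1$ we need more. Let $\cP=\N[q^{1/2},q-1]$ and $\gamma(t)=t(t+2)/4$.

\begin{lemma}\label{full}
The coefficient in $\Theta_m$ of a crossingless diagram with $t$ through strands lies in $q^{\gamma(t)}\cP$. The coefficient of the identity is $q^{\gamma(m)}$.
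\end{lemma}

\begin{proof}
Put $s_i=q^{-1/4}\sigma_i=1+q^{-1/2}e_i$ and $L_t=s_t\cdots s_1s_1\cdots s_t$. Since $s_i^2=1+(q-1)q^{-3/2}e_i$, we have
\[
L_t=1+(q-1)q^{-3/2}\sum_{i=1}^tE_i,\qquad E_i=s_t\cdots s_{i+1}e_is_{i+1}\cdots s_t .
\]
Up to a power of $q$, the tangle $E_i$ is layered, so its coefficients lie in $\N[q^{\pm1/2}]$. It has $2p$ crossings, where $p=t-i\le t-1$. Choosing the smoothing $e$ at all of them creates no loop, so choosing it at $a$ of them creates at most $2p-a$ loops. All exponents of $q$ are therefore at least $-p$. Each diagram in $E_i$ has at most $t-1$ through strands.

Now use induction and $\Theta_{m+1}=q^{(2m+3)/4}L_m(\Theta_m\otimes1)$. Write a diagram with $t$ through strands as $UV$, where $U$ has only cups and $V$ has only caps. Sliding the cups through the braid gives
\[
q^{(2m+3)/4}L_m(UV\otimes1)=q^{(2t+3)/4}(U\otimes1)L_t(V\otimes1).
\]
Composition with $U\otimes1$ and $V\otimes1$ creates no loops and preserves the number of through strands. The lemma follows from $\gamma(t)-\gamma(t-2)=t$ and
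\[
\gamma(t)+\tfrac{2t+3}4=\gamma(t+1),\qquad \gamma(t+1)-\tfrac32-(t-1)=\gamma(t-1)+\tfrac12 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{pos}]
Expand only the upper clasps by \eqref{twist}. For each $k$ their arcs form a crossingless matching $E_k$. For a lower chord $d$, slide its twist through the part of the cable between the ends of $d$. It becomes the full twist $\Theta^d$ of the legs between these ends. The $\Theta^d$ commute. By Lemma \ref{zero},
\begin{equation}\label{half}
H_K=\sum_k\Bigl(\text{coefficient of $\Omega_k$ in }\prod_d\Theta^d\cdot E_k\Bigr)\prod_{c\text{ upper}}q^{k_c/2}\prod_{i=1}^{k_c}(q^i-1).
\end{equation}
Apply $\Theta^d$ to a crossingless matching. Arcs with both legs between the ends of $d$ slide out of the twist, and an even number of parallel arcs remains. By Lemma \ref{full}, the result is a $\cP$-combination of crossingless matchings. Hence
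\[
H_K(1+y)=a(y)+\sqrt{1+y}\;b(y),\qquad a,b\in\N[[y]].
\]
The left side lies in $\Z[[y]]$. This ring is integrally closed and does not contain $\sqrt{1+y}$, so $b=0$.

Next fix a lower chord $d$ and apply $\Theta^d$ first. Let $j_d(k)$ be the sum of the $k_c$ over the chords $c$ crossing $d$. Then $\Theta^dE_k$ is $q^{j_d(j_d+1)}E_k$ plus a $\cP$-combination of matchings. As $q^{j_d(j_d+1)}-1\in\cP$, the argument just given shows that deleting $d$ decreases $H_K(1+y)$ by an element of $\N[[y]]$. Expanding the other lower clasps again by \eqref{twist}, we also obtain
\begin{equation}\label{gain}
H_K(e^h)\ \ge\sum_{k\in\N^D,\ k_d=0}q^{j_d(j_d+1)}T_k\qquad\text{coefficientwise in }h .
\end{equation}
Exchanging the two sides does not change $T_k$, so both statements hold for upper chords as well.

If $K$ is nontrivial, two of its chords cross. Deleting all the others leaves the trefoil, with series $\sum_kq^k(q;q)_k^2$. The $k$th term has positive coefficients in degrees $2k$ to $k(k+2)$ in $y$, and these ranges cover all $n\ge2$. There is no linear term in $H_K$ because $W_k=0$ for $|k|=1$. The other two series arise from the substitutions $y\mapsto y/(1-y)$ and $y\mapsto2y/(1-y)$.
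\end{proof}

\section{Proof of Theorem \ref{asy}}

The components of the crossing graph of $D$ correspond to connected summands of $K$. A component with an edge gives a nontrivial summand, by the comparison with the trefoil above. So we may assume that the graph is connected and $r\ge2$. Number the chords with the upper ones first.

\subsection{An explicit sum}
For finitely supported functions on $\R$ put
\[
\Lambda(\mu,\mu')=\tfrac12\sum_{z,z'}\operatorname{sgn}(z'-z)\,\mu(z)\mu'(z').
\]
To a chord $c$ with ends $s<s'$ attach variables $k,u,v$ and $m_i$ for $s<i<s'$, subject to $\sum m_i=u+v$. We omit the index $c$ when it is clear. Put
\[
w=u+v-k,\qquad \nu_c=\sum_im_i\delta_i-u\delta_s-v\delta_{s'} .
\]
Let $\cC$ be the cone of all real collections $x$ of these variables such that $k-u$, $k-v$, $w$ and the $m_i$ are nonnegative for each chord, and $\sum_c\nu_c=0$. All coordinates of $x\in\cC$ lie in $[0,2|k|]$. Put $Q(x)=\sum_{c<d}\Lambda(\nu_c,\nu_d)$.

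\begin{proposition}\label{expl}
Summing over the integer points of $\cC$ with given $k$,
\[
W_k=\sum_xq^{Q(x)}\prod_c\frac{[k]!}{[k-u]!\,[k-v]!\,[w]!}\cdot\frac{[u+v]!}{\prod_i[m_i]!}.
\]
\end{proposition}

\begin{proof}
We use a form of Muller's quantum torus for a polygon \cite{Mu}. Place the legs of the end $s$ symmetrically about $s\in\R$ and close to it. Multiply symbols by the rule $X^\mu X^{\mu'}=q^{\Lambda(\mu,\mu')}X^{\mu+\mu'}$. To an arc with legs $a<b$ assign
\[
Y_{ab}=\sum_{i\in\Z,\ a<i<b}X^{\delta_i-(\delta_a+\delta_b)/2},
\]
and call $i$ the \emph{letter} of a term. If $\mu$ is the exponent with letter $i$, then $\Lambda(\mu,\delta_z)$ is $-\frac12$ on $(a,i)$, is $\frac12$ on $(i,b)$, and vanishes at $i$ and outside $[a,b]$. It follows term by term that noncrossing arcs commute, and that for $a<b<c<d$
\[
Y_{ac}Y_{bd}=q^{-1/4}Y_{ab}Y_{cd}+q^{1/4}Y_{ad}Y_{bc},
\]
with $q$ inverted for the opposite product. These are the two moves used in Lemma \ref{layer}, up to a global change $q\mapsto q^{-1}$ which does not affect $W_k$.

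Consider the monomial in which each end of each chord $c$ occurs $k_c$ times as a letter. Suppose that it appears in the product of the $Y$'s over a crossingless matching. An innermost arc must enclose its letter, so it joins the two middle legs of an end. Removing it and repeating shows that the matching is $\Omega_k$, and the coefficient is then $1$. So $W_k$ is the coefficient of this monomial in the product over all arcs of all chords, taken in order.

For one chord, the $k$ inner arcs have letters in $(s,s')$. Among the $k$ outer arcs, let $k-u$ have letter $s$, let $k-v$ have letter $s'$, and let $w$ have letters in $(s,s')$. Let $i$ occur $m_i$ times in all. Summing over the arrangements gives the two multinomial coefficients. The total exponent is $\nu_c$ plus, near each end, a fixed symmetric function of total mass $0$. These extra functions are $\Lambda$-orthogonal to each other and to every $\delta_i$. We obtain the required monomial exactly when $\sum\nu_c=0$.
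\end{proof}

For the chord with $s=1$, the constraint forces $u=k-v=w=0$. For the chord with $s'=2r$, it forces $v=k-u=w=0$. These two \emph{extreme} chords are distinct. From now on we impose these equalities and discard the vanishing forms.

\begin{lemma}\label{cone}
At some point of $\cC$, all remaining forms $k-u$, $k-v$, $w$, $m_i$ are positive. The system $\sum\nu_c=0$ has rank $2r-3$.
\end{lemma}

\begin{proof}
This is immediate for $r=2$. For $r\ge3$, let $k$ be the Perron vector of the crossing graph, so that $0<k_d<j_d(k)$ for all $d$. Let $B_c$ be the polytope of possible $\nu_c$ with $k_c=1$. It suffices to show that $0$ is interior to $\sum k_cB_c$ in the space of functions on $\{2,\dots,2r-1\}$ with sum zero.

Let $\phi$ be a nonconstant function on this set, extended by $\phi(1)=\phi(2r)=\max\phi$. Its maximum on $B_c$ is
\[
\max_{s<i<s'}\phi(i)+\max_{s\le i\le s'}\phi(i)-\phi(s)-\phi(s').
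\]
We must show that the sum of these maxima, with weights $k_c$, is positive. Decomposing into level sets, we may take $\phi$ to be the indicator of a set $U$ with $\{1,2r\}\subsetneq U\subsetneq\{1,\dots,2r\}$. The sum then splits over the pairs $i<j$ of consecutive elements of $U$ with $j>i+1$. Such a pair contributes the total weight of the chords crossing $\{i,j\}$, minus $k_d$ if $\{i,j\}$ is a chord $d$.

If $\{i,j\}$ is a chord, the contribution is positive by the choice of $k$. If not, some chord crosses it. Otherwise the chords with an end in $(i,j)$ and those with an end outside $[i,j]$ would disconnect the graph.
\end{proof}

\subsection{The growth constant}
Put $G(x)=\frac14\sum k_c^2$ and
\[
S_x(h)=\prod_c\frac{\{k\}!^2\,\{u+v\}!}{\{k-u\}!\,\{k-v\}!\,\{w\}!\prod_i\{m_i\}!}=\prod_\ell\{\ell(x)\}!^{\,e_\ell},
\]
where $\ell$ runs over the displayed linear forms, with repetition, and $e_\ell=\pm1$. Since $W_k(q)=W_k(q^{-1})$,
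\[
H_K(e^h)=\sum_nb_nh^n=\frac12\sum_{\ve=\pm1}\sum_xT_x^\ve,\qquad T^\ve_x=e^{h(G+\ve Q+3|k|/4)}S_x(h).
\]
The function $S_x$ is a positive constant times $h^{|k|}\prod_i(1+h^2/a_i^2)$ with real $a_i$. Replacing $G+\ve Q$ by its absolute value therefore gives a coefficientwise majorant $\widehat T^\ve_x$ of $T^\ve_x$.

For $h>0$, the terms of the Taylor series of $\widehat T^\ve_x(h)$, divided by their sum, form the distribution of a random variable $Z$. By the product formula, $Z$ is a sum of independent parts: a constant, a Poisson variable, and twice a sum of Bernoulli variables.

Let $S(t)=2\sinh(t/2)$, $\Phi(t)=\int_0^t\log S$ and
\[
V_\ve(x)=|G+\ve Q|+\sum_\ell e_\ell\Phi(\ell(x)).
\]
Comparing sums with integrals gives, for integer $x\neq0$ and bounded $hx$,
\begin{equation}\label{crude}
\log\widehat T^\ve_x(h)=V_\ve(hx)/h+O(1+|\log h|).
\end{equation}
The left side is convex in $\log h$. Passing to the limit, $\psi(s)=V_\ve(sx)/s$ is convex in $\log s$ for each $x\ne0$ in $\cC$. Moreover $\psi=|k|\log s+O(1)$ near $0$, and $\psi\to\infty$ as $s\to\infty$. So $(s\psi)'=\psi+d\psi/d\log s$ has positive derivative and runs from $-\infty$ to $\infty$.

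Thus $V_\ve$ has a unique minimum on each ray of $\cC$, with negative value, and the minimizing point depends continuously on the ray. Define
\begin{equation}\label{defA}
A=-\max_{\ve=\pm1}\ \max_{0\ne x\in\cC}\ \min_{s>0}V_\ve(sx)>0 .
\end{equation}
Let $\cM_\ve$ be the compact set of ray minima of $V_\ve$ at which the value is $-A$.

For an integer point $x\ne0$ with $|k|\le n$, choose $h$ so that $hx$ is a ray minimum, with value $-A'$. Put $\tau=nh$. By \eqref{crude}, the coefficient of $h^n$ in $T^\ve_x$ has absolute value at most
\begin{equation}\label{upper}
\widehat T^\ve_x(h)h^{-n}=n^{n+O(1)}\exp\bigl(-n(A'/\tau+\log\tau)\bigr).
\end{equation}
Here $A'/\tau+\log\tau\ge1+\log A$, with equality only if $\tau=A'=A$. There are $n^{O(1)}$ such points $x$. Hence $b_n\le n^{O(1)}(n/eA)^n$. The terms with $Ax/n$ outside a fixed neighborhood of $\cM_\ve$ contribute exponentially less than $(n/eA)^n$.

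\begin{lemma}\label{int}
At each $x_0\in\cM_\ve$, all forms $\ell$ are positive and $\ve Q\ge0$. The point $x_0$ is critical for $V_\ve$ on the linear span of $\cC$.
\end{lemma}

\begin{proof}
Suppose that some $k_d$ vanishes at $x_0$. By connectedness we may choose $d$ with $j_d>0$. On the ray of $x_0$, the function $V=V_\ve+j_d^2$ has its minimum $-A'>-A$ at some point $x_1$. For small $h$, take an integer point $x=x_1/h+O(1)$ of $\cC$ with $k_d=0$, and put $T=q^{j_d(j_d+1)}\widehat T^\ve_x$.

Since $|Q|/G$ is bounded on $\cC$, the series $e^{hG}\cosh(hQ)$ dominates a fixed positive multiple of $e^{h(G+|Q|)}$. So by \eqref{gain}, $H_K(e^h)$ dominates a fixed positive multiple of $T$.

Let $Z$ be the random variable attached to $T$. Its variance is at most twice its mean. By \eqref{crude} and convexity, $h\,\mathbb EZ$ tends to $\frac d{ds}\big|_{s=1}V(sx_1)/s=A'$. By Chebyshev's inequality there is $n\sim A'/h$ for which the $n$th coefficient of $T$ is at least
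\[
e^{o(n)}T(h)h^{-n}=e^{o(n)}(n/eA')^n .
\]
This contradicts the bound on $b_n$.

So the forms with $e_\ell=1$ are positive at $x_0$. Suppose that another form vanishes there, and let $x_2$ be the point from Lemma \ref{cone}. Since $\Phi(t)=t\log t+O(t)$ near $0$, there is $\kappa>0$ with
\[
V_\ve(s(x_0+\delta x_2))\ge V_\ve(sx_0)+\kappa\,\delta\log(1/\delta)
\]
for small $\delta>0$ and $s$ near $1$. This contradicts \eqref{defA}.

If $\ve Q(x_0)<0$, then $V_{-\ve}>V_\ve$ on the ray, which again contradicts \eqref{defA}. Thus $V_\ve$ is analytic near $x_0$. Its radial derivative vanishes on a hypersurface transverse to the rays, and its restriction to this hypersurface is maximal at $x_0$.
\end{proof}

\subsection{Proof of \eqref{main}}
Write $x=n\zeta$ and $h=\tau/n$, with $\zeta$ near $\cM_\ve/A$ and $\tau$ near $A$. By the Stirling and Euler--Maclaurin formulas,
\[
\{m\}!=\bigl(2\pi S(mh)/h\bigr)^{1/2}e^{\Phi(mh)/h}(1+O(h))
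\]
when $mh$ lies in a compact subset of $(0,\infty)$. Put $e_*=\sum e_\ell$ and $\Psi(\zeta,\tau)=V_\ve(\tau\zeta)/\tau-\log\tau$. By Lemma \ref{int},
\[
T^\ve_x(h)h^{-n}\sim a_0(\zeta,\tau)\,n^{n+e_*/2}e^{n\Psi(\zeta,\tau)}
\]
with $a_0$ positive and analytic. The function $\Psi$ has positive second derivative in $\log\tau$, and for $\zeta\in\cM_\ve/A$ it is minimal at $\tau=A$. So $f(\zeta)=\min_\tau\Psi(\zeta,\tau)$ is analytic near $\cM_\ve/A$. As in \eqref{upper}, $f\le-1-\log A$, with equality exactly on $\cM_\ve/A$.

Take the minimizing $\tau$. Then $Z$ has mean $n+O(1)$ and variance asymptotic to $n\,\partial^2\Psi/\partial(\log\tau)^2$. Its Poisson part has mean at least $\kappa n$ for some $\kappa>0$, so its characteristic function is bounded by $e^{-\kappa n(1-\cos\theta)}$. Fourier inversion gives $\mathbb P(Z=n)\sim(2\pi\operatorname{Var}Z)^{-1/2}$, uniformly in $\zeta$. The coefficient of $h^n$ in $T_x^\ve$ is therefore asymptotic to $a(\zeta)\,n^{n+(e_*-1)/2}e^{nf(\zeta)}$, with $a$ positive and analytic.

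Let $d_*=\dim\cC$. Where $n(\max f-f)\le\log^2n$, we have $|\nabla f|=O(n^{-1/2}\log n)$, so $nf$ varies by $o(1)$ on each lattice cell. The remaining region is negligible. The sum over $x$ may thus be replaced by a positive constant times $n^{d_*}\int ae^{nf}d\zeta$.

A Laplace integral with analytic phase $f$ and positive amplitude, over a neighborhood of a compact set of maxima, is asymptotic to $C'e^{n\max f}n^{-\lambda}(\log n)^\beta$ with $C'>0$, $\lambda\in\mathbb Q$ and $\beta\in\N$ \cite[Chapter 7]{AGV}. Here $\lambda\le d_*/2$, since $f$ falls at most quadratically from its maximum. If all maxima are nondegenerate, then $\lambda=d_*/2$ and $\beta=0$.

Before imposing $\sum\nu_c=0$, each chord contributes $2$ to $d_*+e_*$. So $d_*+e_*=3$ by Lemma \ref{cone}. Adding the positive contributions of the nonempty sets $\cM_\ve$, we get
\begin{equation}\label{bn}
b_n\sim C_0\,n!\,n^\alpha(\log n)^\beta A^{-n},\qquad\alpha=\tfrac12+\bigl(\tfrac{d_*}2-\lambda\bigr).
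\end{equation}

We change variable as in \cite{Z,GJKO}. With $h=-\log(1-y)$, we have $\xi_K(n)=\sum_jb_{n-j}\,[y^j](h/y)^{n-j}$. For fixed $j$, the $j$th term divided by $b_n$ tends to $(A/2)^j/j!$. It is $O(A^j/j!)$ uniformly, because $[y^j](h/y)^{n-j}\le\binom{n-1}j$. Hence $\xi_K(n)\sim e^{A/2}b_n$, which proves \eqref{main}.

\subsection{The representation}\label{rep}
Fix $x_0\in\cM_\ve$. If $\ve=-1$, reverse the numbering of the chords. This changes the sign of $Q$, so we may take $\ve=1$.

A \emph{polygon} is a sequence $p_0,\dots,p_{2r}=-p_0$ in $\R^2$, up to $\SL_2(\R)$, with $\br{ij}=\det(p_i,p_j)>0$ for $0<j-i<2r$. The vertex $i$ stands for the part of the line between the ends $i$ and $i+1$. A chord $c$ determines a quadrilateral and a cross-ratio,
\[
(a,a',b,b')=(s-1,s,s'-1,s'),\qquad\chi_c=\frac{\br{a'b}\br{ab'}}{\br{aa'}\br{bb'}} .
\]
Call $a',\dots,b$ the \emph{inner} vertices and the others \emph{outer}. The \emph{move at $c$} preserves the determinants among inner vertices, those among outer vertices, and $\br{aa'}$ and $\br{bb'}$. It multiplies $\br{ab}$ by $\chi_c/(1+\chi_c)$. Moves commute with rescaling the vectors, and moves at noncrossing chords commute with each other.

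\begin{lemma}\label{orbit}
The point $x_0$ determines polygons $P^{(0)},\dots,P^{(r)}=P^{(0)}$ such that the move at $c$ takes $P^{(c-1)}$ to $P^{(c)}$, with $\chi_c=1/(e^{k_c}-1)$.
\end{lemma}

\begin{proof}
For $1<i<2r$, let $\log t_i$ be Lagrange multipliers for the constraints $\sum_c\nu_c(i)=0$. Put $\eta_c(i)=\sum_{j\le i}\nu_c(j)$, so that $2\Lambda(\nu_c,\delta_i)=\eta_c(i-1)+\eta_c(i)$. Define $P^{(c)}$ by $p_0=(1,0)$ and, for $0<i<2r$,
\[
p_i=e^{-\sum_{d\le c}\eta_d(i)}(-z_i,1),\qquad z_i=t^{(c)}_2+\dots+t^{(c)}_i,\qquad t_i^{(c)}=t_i\,e^{2\sum_{d\le c}\Lambda(\nu_d,\delta_i)} .
\]
Then $P^{(r)}=P^{(0)}$, and the sides $\br{i-1,i}$ do not depend on $c$.

Fix $c$. Mark quantities in $P^{(c-1)}$ and $P^{(c)}$ by $-$ and $+$, and put $\bar t_i=(t_i^-t_i^+)^{1/2}$. The derivative of $Q+\sum_{d,i}\nu_d(i)\log t_i$ with respect to $\nu_c(i)$ is $\log\bar t_i$. If $c$ is not extreme, the critical point equations therefore say that $e^{k/2}S(k)^2S(w)=S(k-u)S(k-v)$ and that, for some $\mu>0$,
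\[
\bar t_s=\mu\frac{S(k-u)}{S(w)},\qquad\bar t_i=\mu\frac{S(m_i)}{S(u+v)}\quad(s<i<s'),\qquad\bar t_{s'}=\mu\frac{S(k-v)}{S(w)} .
\]
Now $t_i^\pm=\bar t_ie^{\pm(\eta(i-1)+\eta(i))/2}$, and sums of these telescope. For inner vertices $i<j$ we get
\begin{equation}\label{z1}
z^\pm_j-z^\pm_i=\mu\,\bigl|e^{\pm\eta(j)}-e^{\pm\eta(i)}\bigr|\big/S(u+v).
\end{equation}
Since $\eta(a')=-u$ and $\eta(b)=v$, adding $t_s^\pm$ and $t_{s'}^\pm$ gives
\begin{equation}\label{z2}
\begin{gathered}
z_b^\pm-z_a^\pm=\mu e^{\pm(v-k)/2}\frac{S(v)}{S(w)},\qquad
z_{b'}^\pm-z_{a'}^\pm=\mu e^{\pm(k-u)/2}\frac{S(u)}{S(w)},\\
z_{b'}^\pm-z_a^\pm=\mu\frac{S(k)}{S(w)} .
\end{gathered}
\end{equation}
So the inner and outer determinants are preserved, and $\br{ab}$ is multiplied by $e^{-k}$. Also
\[
\chi_c=\frac{S(k)S(w)}{S(k-u)S(k-v)}=\frac1{e^k-1}.
\]

If $s=1$, the equations are $\bar t_i=\mu S(m_i)/S(k)$ and $\bar t_{s'}=\mu(e^k-1)$. Then \eqref{z1} still holds, $\br{ab}=\br{0b}$ is multiplied by $e^{-v}=e^{-k}$, and $\chi_c=(z_b-z_{a'})/t_{s'}=1/(e^k-1)$. The case $s'=2r$ is symmetric.
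\end{proof}

We thus have polygons $P=(p_i)$ and $P'=(p_i')$ such that the upper moves take $P$ to $P'$ and the lower moves take $P'$ back to $P$.

Consider one move. Rescale the four vectors of its quadrilateral so that $\br{a'b'}=\br{ab'}=\br{a'b}=\theta$ and $\br{aa'}=\br{bb'}=\theta^2$, where $\theta=\chi_c^{-1/2}$. Call the rescaled vectors $\hat p_i$, and let $U_i$ be the transvection $p\mapsto p+\det(p,\hat p_i)\hat p_i$. Then
\begin{equation}\label{w1}
\hat p_{a'}=U_{b'}\hat p_a,\qquad\hat p_{b'}=U_{a'}\hat p_b .
\end{equation}
Both $U_a^{-1}U_{a'}$ and $U_{b'}^{-1}U_b$ send $\hat p_{a'}$ to $(1+\theta^2)\hat p_a+\theta\hat p_{b'}$ and $\hat p_b$ to $\hat p_{b'}+\theta\hat p_a$. So they are the same matrix $\Gamma_c$, and the move consists of applying $\Gamma_c$ to the inner vectors. After the move, the four vectors and their transvections satisfy
\begin{equation}\label{w2}
\hat p_{a'}=U_b\hat p_a,\qquad\hat p_{b'}=U_a\hat p_b .
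\end{equation}

Each vertex lies in two quadrilaterals. We claim that they prescribe the same rescaling. Write $p_i'=g_ip_i$, where $g_i$ is the product of the $\Gamma_c$ over the upper chords for which $i$ is inner, with the outermost on the left. In the same way the lower moves give $p_i=g_i'p_i'$. If $i$ is an end of an upper chord, then $g_i'=g_{i-1}'$ and $g_i=g_{i-1}U_{i-1}^{-1}U_i$. The matrix
\[
g_i'g_iU_i^{-1}=g_{i-1}'g_{i-1}U_{i-1}^{-1}
\]
fixes both $p_i$ and $p_{i-1}$, so it is the identity. Thus an upper chord prescribes the transvection $g_j'g_j$ at each of its vertices $j$ in $P$. Symmetrically, a lower chord prescribes $g_jg_j'$ in $P'$. These are conjugate by $g_j$, which proves the claim.

After one rescaling, therefore, $P$ satisfies \eqref{w1} at the upper chords and \eqref{w2} at the lower chords, and $P'$ satisfies the reverse. The $2r$ vertices correspond to the Wirtinger arcs of the diagram. At the clasps on one side of the line, each strand passes first under and then over. On the other side the order is the opposite. The corresponding Wirtinger relations are \eqref{w1} and \eqref{w2}, and the exponent of conjugation is the same at all crossings because they have the same sign.

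Exchanging the names of $P$ and $P'$ and of the two sides if necessary, we obtain a representation $\rho$ which sends the meridians to the $U_i$ of $P$, or all of them to the $U_i^{-1}$. The $p_i$ are pairwise independent, so $\rho$ is irreducible, hence parabolic.

\subsection{The Chern--Simons invariant}
Let $L(z)=\operatorname{Li}_2(z)+\frac12\log z\log(1-z)$ and $\cL(t)=L(1-e^{-t})$. Then $\Phi(t)-\frac12t\Phi'(t)=-\cL(t)$. Subtracting from $V_\ve(x_0)$ half of its radial derivative, which is zero, gives $A=\sum_cA_c$ with
\begin{equation}\label{rog}
A_c=2\cL(k)+\cL(u+v)-\cL(k-u)-\cL(k-v)-\cL(w)-\sum_i\cL(m_i).
\end{equation}

With the usual extension of $L$ to $\mathbb{RP}^1$, the function
\[
\mathcal R(z_0,z_1,z_2,z_3)=L\Bigl(\frac{(z_0-z_1)(z_2-z_3)}{(z_0-z_2)(z_1-z_3)}\Bigr)\in\R\big/\tfrac{\pi^2}6\Z
\]
is an invariant alternating cocycle. We use the dilogarithm formula of \cite{Ne,Zi} in its weak form modulo $\pi^2/6$: the sum of $\mathcal R$ over an ideal $3$-cycle representing the fundamental class, developed by $\rho$, is $\pm\CS(\rho)$. All congruences below are modulo $\pi^2/6$.

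For a triangulation $\Delta$ of a polygon, let $R(P,\Delta)$ be the sum of $\mathcal R(p_0,p_i,p_j,p_l)$ over its triangles $i<j<l$. A triangle contributes $L((z_l-z_j)/(z_l-z_i))$, or $0$ if it contains the vertex $0$. By the cocycle relation, a flip changes $R$ by the value of $\mathcal R$ on the corresponding tetrahedron.

Let $\Delta$ contain the quadrilateral of $c$ with diagonal $a'b'$, and let $\Delta'$ be the result of flipping this diagonal. We claim that
\begin{equation}\label{loc}
A_c\equiv R(P^{(c-1)},\Delta)-R(P^{(c)},\Delta').
\end{equation}
Flips among the inner vertices, or among the outer ones, change both terms equally. So we may use the inner triangles $(i-1,i,b)$. The outer triangles contribute equally to both terms. The five-term relation reads
\[
L\Bigl(\frac{1-e^{-t}}{1-e^{-t'}}\Bigr)-L\Bigl(\frac{e^t-1}{e^{t'}-1}\Bigr)=\cL(t)+\cL(t'-t)-\cL(t')\qquad(0<t<t').
\]
By \eqref{z1} and \eqref{z2}, its left side is the contribution of one triangle to $R(P^{(c)},\Delta)-R(P^{(c-1)},\Delta)$. The pair $(t,t')$ is $(v-\eta(i),v-\eta(i-1))$ for $(i-1,i,b)$, is $(u,k)$ for $(a,a',b')$, and is $(k-v,u)$ for $(a',b,b')$. For an extreme chord the last two triangles contribute $0$, as do the corresponding right sides. The total is $\cL(k)-A_c$. Finally,
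\[
R(P^{(c)},\Delta)-R(P^{(c)},\Delta')\equiv L\bigl(1/(1+\chi_c)\bigr)=\cL(k).
\]
This proves \eqref{loc}.

Choose triangulations $\Delta_1$ and $\Delta_2$ containing all upper and all lower quadrilaterals, respectively, with diagonals $a'b'$. Let $\Delta_1'$ and $\Delta_2'$ be obtained by flipping these diagonals. Summing \eqref{loc} gives
\begin{equation}\label{glob}
A\equiv\bigl(R(P,\Delta_1)-R(P,\Delta_2')\bigr)+\bigl(R(P',\Delta_2)-R(P',\Delta_1')\bigr).
\end{equation}

The two half-planes which are bounded by our line and perpendicular to the page form two ideal $2r$-gons in $S^3\setminus K$, with common sides. They cut the complement into an upper and a lower part. Each part is a product between the two polygons, except that over each quadrilateral it is a ball containing a clasp.

Such a ball is obtained by folding its boundary \cite{SW}, \cite[Appendix]{GF}. The triangles $(a,a',b')$ and $(a',b,b')$ of one copy of the quadrilateral are folded onto $(a,a',b)$ and $(a,b,b')$ of the other, along the edges $aa'$ and $bb'$. Under $\rho$ these folds are $U_a^{-1}$ and $U_{b'}^{-1}$, which is the move at $c$. Hence the polygon above the page develops to $P$ and the one below to $P'$.

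The upper part thus glues $\Delta_1$ to $\Delta_1'$, and the lower part glues $\Delta_2$ to $\Delta_2'$. The flips from $\Delta_2'$ to $\Delta_1$ in $P$ and from $\Delta_1'$ to $\Delta_2$ in $P'$ form a fundamental cycle. The sum of $\mathcal R$ over it is the right side of \eqref{glob}, so $A\equiv\pm\CS(\rho)$.

\subsection{The rigid case}
A null vector of the Hessian of $V_\ve$ at $x_0$ gives a first-order deformation of $x_0$ and its multipliers which still solves the critical point equations. The construction in Section \ref{rep} uses only analytic identities. It therefore gives a first-order deformation of $\rho$ by transvections.

If $\rho$ is rigid, the rescaled polygons are constant to first order. They determine $x_0$: we have $e^{k_c}=1+1/\chi_c$, and the move at $c$ multiplies $\br{0i}$ by $e^{-\eta_c(i)}$. So the null vector is zero.

In the coordinates $(\tau\zeta,\tau)$, the Hessian of $\Psi$ at the critical point is the direct sum of $A^{-1}\operatorname{Hess}V_\ve$ and $-A^{-2}$. Hence every maximum of $f$ is nondegenerate, and \eqref{bn} holds with $\alpha=\frac12$ and $\beta=0$. This completes the proof of Theorem \ref{asy}.\qed

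\section{Examples}

\subsection{Two-bridge knots}
Here Zagier's formula keeps its exact shape.

\begin{corollary}
Let $K$ be a positive two-bridge knot. Then $\xi_K(n)>0$ for $n\ge2$, and
\[
\xi_K(n)\sim C\,n!\,\sqrt n\,A^{-n},
\]
where $C>0$ and $A\equiv\pm\CS(\rho)\pmod{\pi^2/6}$ for a real parabolic representation $\rho$.
\end{corollary}

\begin{proof}
The knot bounds a linear plumbing of twisted annuli, whose standard diagram is matched. A positive alternating knot is special alternating \cite{Na}, so its symmetrized Seifert form is definite. All clasps therefore have the same sign, and the signature shows that they are positive.

Up to conjugacy, a parabolic representation or a first-order deformation of one sends two generating meridians to $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\-z&1\end{smallmatrix}\right)$, where $z$ is a root of the Riley polynomial. This polynomial has no repeated roots \cite[Theorem 3]{Ri}, which gives rigidity.
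\end{proof}

For the trefoil, $\cC$ is a ray and $V_\ve=k^2/2+2\Phi(k)$. The minimum is at $e^k=2$, so $A=2L(\frac12)=\pi^2/6$, as in \eqref{zag}.

The hyperbolic knot $5_2$ has chords $\{1,5\}$, $\{2,4\}$, $\{3,6\}$ and a single real parabolic character. Let $\vartheta$ be the real root of $\vartheta^3=\vartheta+1$. At the critical point, $e^k$ takes the values $\vartheta$, $\vartheta$ and $1+\vartheta^{-2}$, and the middle chord has $e^u=\vartheta^3/2$ and $e^v=1+\vartheta^{-5}$. Formula \eqref{rog} gives $A=1.1134\ldots$.

\subsection{Plumbings of Hopf bands}
The standard diagram of a plumbing of positive Hopf bands along a tree has one positive clasp for each band. So both theorems apply to the pretzel knots $(-2,3,2m+1)$ with $m\ge1$, which are hyperbolic for $m\ge3$.

The case $m=1$ is the torus knot $T(3,4)$ and provides a check. If the crossing graph has $E_1$ edges and $E_2$ paths of length two, then \eqref{sum} gives
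\[
H_K(1+y)=1+E_1y^2+(E_1+2E_2)y^3+\cdots .
\]
For $T(3,4)$ we have $E_1=E_2=5$. Multiplying by the normalizing factor $(1+y)^3$ gives $1+3y+8y^2+31y^3+\cdots$, which is the series tabulated in \cite{GJKO}.

\section{Other expansions and a conjecture}

The change of variable after \eqref{bn} applies equally to the other two series in Theorem \ref{pos}. For $K$ as in Theorem \ref{asy},
\[
[y^n]\,H_K(1+y)\sim e^{-A}\xi_K(n),\qquad[y^n]\,H_K\Bigl(\frac{1+y}{1-y}\Bigr)\sim2^ne^{-A/2}\xi_K(n).
\]

Proposition \ref{form} also holds for a matched diagram with clasps of both signs, if $q$ is inverted in the factor of each negative clasp. Every two-bridge knot has such a diagram. The coefficients of $H_K(e^h)$ are then bounded in absolute value by those of the knot obtained by making all clasps positive.

Not every positive knot is bipartite; the pretzel knot $(3,3,3)$ is not \cite{DS}. Our proofs need the crossings to be paired, and we have not been able to remove this hypothesis. Theorems \ref{pos} and \ref{asy}, together with the case of torus knots \cite{GJKO,CGo}, suggest the following.

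\begin{conjecture}
For every nontrivial positive knot $K$, the coefficient of $y^n$ in $H_K(1+y)$ is positive for all $n\ge2$. Moreover $(n!/\xi_K(n))^{1/n}$ converges, and the limit is congruent modulo $\pi^2/6$ to $\pm\CS(\rho)$ for a real parabolic representation $\rho$.
\end{conjecture}

\end{document}
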